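\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\SSS}{\mathcal{S}}

\title{A short proof of Holzman's bound for\\ $1$-cross intersecting set pair systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bollob\'as's set pair inequality bounds a sum of reciprocals of binomial coefficients by $1$. Holzman showed that the bound drops to $\frac{29}{30}$ when every cross intersection has exactly one element and every set has at least two. We give a short, self-contained proof of his theorem. The sum is the probability that a random ordering separates one of the pairs, and in the main case we exhibit a pattern on at most five elements which prevents this and has probability at least $\frac{1}{30}$.
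\end{abstract}

\section{Introduction} \label{sec:introduction}

Let $\{(A_i, B_i)\}_{i=1}^m$ be a system of pairs of finite sets. One calls it \emph{cross intersecting} when
\begin{align}
A_i \cap B_i &= \emptyset \quad \text{for all } i, \label{eq:disjoint}\\
A_i \cap B_j &\ne \emptyset \quad \text{for all } i \ne j. \label{eq:intersecting}
\end{align}
The basic fact about these systems is the following inequality of Bollob\'as. Pairing each $a$-subset of an $(a+b)$-set with its complement shows that it is sharp.

\begin{theorem}[\cite{B}] \label{thm:bollobas}
If $\{(A_i, B_i)\}_{i=1}^m$ is cross intersecting, and $|A_i| \le a_i$, $|B_i| \le b_i$ for all $i$, then
\[ \sum_{i=1}^m \binom{a_i+b_i}{a_i}^{-1} \le 1. \]
\end{theorem}

F\"uredi, Gy\'arf\'as and Kir\'aly~\cite{FGK} call a cross intersecting system $1$-\emph{cross intersecting} when each intersection in~\eqref{eq:intersecting} is a single element. They conjectured that for sets of size at most $n$, where $n \ge 2$, this requirement lowers the bound $m \le \binom{2n}{n}$ by a constant factor. Holzman settled their conjecture by means of the next theorem, which is the subject of this note.

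\begin{theorem}[\cite{H}] \label{thm:main}
If $\{(A_i, B_i)\}_{i=1}^m$ is $1$-cross intersecting, and $|A_i| \le a_i$, $|B_i| \le b_i$ with $a_i, b_i \ge 2$ for all $i$, then
\[ \sum_{i=1}^m \binom{a_i+b_i}{a_i}^{-1} \le \frac{29}{30}. \]
\end{theorem}

\begin{corollary}[\cite{H}] \label{cor:size}
For $a, b \ge 2$, a $1$-cross intersecting system in which all $|A_i| \le a$ and all $|B_i| \le b$ has at most $\frac{29}{30} \binom{a+b}{a}$ pairs.
\end{corollary}

Kostochka, McCourt and Nahvi~\cite{KMN} extended Holzman's method, with a longer case analysis, to obtain the optimal constant $\frac{5}{6}$. We do not reprove that improvement. Recently King, Magnan and Palmer~\cite{KMP} used linear algebra to show that $m \le e^{\sqrt{ab}}$ in the setting of Corollary~\ref{cor:size}. This is far stronger when $a$ and $b$ are large and comparable. It does not give Theorem~\ref{thm:main}, however: it involves only the largest set sizes, and it exceeds $\binom{a+b}{a}$ when $a=b=2$, or when $a$ is fixed and $b$ is large.

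The proofs in~\cite{H, KMN} are inductive. Most of the work in~\cite{H} goes into the case where $|A_k| = |B_\ell| = 2$ for some $k \ne \ell$. There the system is split into subsystems, whose estimates add up to exactly $1$. The saving is then extracted in four further subcases, one of which relies on the classification in~\cite{FGK} of the extremal systems for $a=b=2$.

Our contribution is a direct argument for this case, with no subsystems, binomial estimates or classification. We work in the setting of Katona's permutation proof~\cite{K} of Bollob\'as's bound, which follows Lubell's method~\cite{L}, and write down orderings that are not counted by any pair. The constant then appears as
\[ \frac{29}{30} = 1 - \frac{2!\,2!}{5!}. \]
The induction which reduces the theorem to this case (Lemma~\ref{lem:average} and Case~2 below) is due to Bollob\'as and Holzman, and we give it in shortened form. The four-element configuration in Case~1, and the observation that it forces a common element in the remaining sets $B_j$, also occur in~\cite[Lemma~2.4]{KMN}. Everything that we use is proved below.

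\section{Proof} \label{sec:proof}

We first fix notation and record two standard facts. For a system $\SSS = \{(A_i, B_i)\}_{i \in I}$, possibly empty, put
\[ V(\SSS) = \bigcup_{i \in I} (A_i \cup B_i), \qquad \Sigma(\SSS) = \sum_{i \in I} \binom{|A_i|+|B_i|}{|A_i|}^{-1}. \]
A linear ordering \emph{separates} the pair $(A_i, B_i)$ if it places all of $A_i$ before all of $B_i$. Random orderings are always uniformly distributed.

\begin{lemma} \label{lem:probability}
If $\SSS$ is cross intersecting, then $\Sigma(\SSS)$ is the probability that a random ordering of $V(\SSS)$ separates some pair of $\SSS$. In particular, $\Sigma(\SSS) \le 1$.
\end{lemma}
\begin{proof}
The $i$th term of $\Sigma(\SSS)$ is the probability that the $i$th pair is separated. These events are disjoint: if $s \in A_i \cap B_j$ and $t \in A_j \cap B_i$, then the $i$th requires $s<t$ and the $j$th requires $t<s$.
\end{proof}

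For $v \in V(\SSS)$, let
\[ \SSS_v = \{(A_i \setminus \{v\}, B_i) :\, i \in I,\ v \notin B_i\}. \]
The cross intersections among the retained pairs are unchanged, so $\SSS_v$ is $1$-cross intersecting whenever $\SSS$ is.

\begin{lemma} \label{lem:average}
If $\SSS$ is a nonempty cross intersecting system of nonempty sets, then $\Sigma(\SSS)$ is the average of $\Sigma(\SSS_v)$ over $v \in V(\SSS)$.
\end{lemma}
\begin{proof}
An ordering that begins with $v$ separates a pair of $\SSS$ if and only if the rest of it separates a pair of $\SSS_v$. Apply Lemma~\ref{lem:probability} and condition on the first element.
\end{proof}

The saving of $\frac{1}{30}$ will come from the following observation. If, in some ordering, there is an element $x$ such that
\begin{equation} \label{eq:block}
\text{every $B_i$ has an element $\le x$, and every $A_i$ has an element $\ge x$,}
\end{equation}
then that ordering separates no pair.

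\begin{proof}[Proof of Theorem~\ref{thm:main}]
Pad the sets with new elements, each used only once, until $|A_i| = a_i$ and $|B_i| = b_i$. Our task is then to show that $\Sigma(\SSS) \le \frac{29}{30}$ for every $1$-cross intersecting system $\SSS$ whose sets all have size at least $2$. We use induction on $|V(\SSS)|$, the empty system being trivial. Note that the statement is invariant under exchanging all the $A_i$ with the $B_i$.

\paragraph{Case 1.} $|A_k| = |B_\ell| = 2$ for some $k \ne \ell$.

These two sets share exactly one element, say $A_k = \{x,y\}$ and $B_\ell = \{x,z\}$ with $y \ne z$. Choose $p \in B_k \setminus \{z\}$ and $q \in A_\ell \setminus \{y\}$, with $p \ne q$ if possible. By~\eqref{eq:disjoint}, neither $p$ nor $q$ lies in $\{x,y,z\}$. Every $B_i$ meets $A_k \cup \{p\} = \{x,y,p\}$, and every $A_i$ meets $B_\ell \cup \{q\} = \{x,z,q\}$.

If $p \ne q$, then the event
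\[ y,p \;<\; x \;<\; z,q \]
has probability $\frac{2!\,2!}{5!} = \frac{1}{30}$ and implies~\eqref{eq:block}. Hence $\Sigma(\SSS) \le \frac{29}{30}$ by Lemma~\ref{lem:probability}.

If $p = q$ was forced, then $B_k = \{z,p\}$ and $A_\ell = \{y,p\}$. No $A_i$ shares two elements with any $B_j$, so $\{x,p\}$ cannot be contained both in some $A_i$ and in some $B_j$. By symmetry (exchange $A$ with $B$, $k$ with $\ell$, and $y$ with $z$), assume that no $B_j$ contains it. For $j \ne k, \ell$, the set $B_j$ meets both $\{x,y\}$ and $\{y,p\}$, and so it contains $y$. The sets $B_k$ and $B_\ell$ contain $z$. Since every $A_i$ meets $\{x,z,p\}$, the event
\[ y \;<\; z \;<\; x,p \]
implies~\eqref{eq:block} with $z$ in place of $x$. Its probability is $\frac{2!}{4!} = \frac{1}{12}$, so $\Sigma(\SSS) \le \frac{11}{12} < \frac{29}{30}$.

\paragraph{Case 2.} There are no such $k$ and $\ell$.

Up to symmetry, either all the $A_i$ have size at least $3$, or one pair has $|A_k| = |B_k| = 2$ and all other sets have size at least $3$. By Lemma~\ref{lem:average}, it is enough to show that $\Sigma(\SSS_v) \le \frac{29}{30}$ for each $v$. The induction hypothesis gives this unless the second alternative holds and $v \in A_k$.

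So let $A_k = \{v,y\}$ and $B_k = \{z,w\}$. The pair $(\{y\}, \{z,w\})$ contributes $\frac{1}{3}$ to $\Sigma(\SSS_v)$. Every other pair $(A,B)$ of $\SSS_v$ has $y \in B$, and has $z \in A$ or $w \in A$. Consider those with $z \in A$. By~\eqref{eq:disjoint}, neither $y$ nor $z$ lies in a cross intersection among them. Deleting $y$ and $z$ therefore leaves a cross intersecting system, whose sum is at most $1$ by Lemma~\ref{lem:probability}. For each of these pairs $n = |A|+|B| \ge 5$, and the ratio of its term before the deletion to its term afterwards is
\[ \frac{\binom{n-2}{|A|-1}}{\binom{n}{|A|}} = \frac{|A|\,|B|}{n(n-1)} \le \frac{n}{4(n-1)} \le \frac{5}{16}. \]
Thus the pairs with $z \in A$ contribute at most $\frac{5}{16}$ to $\Sigma(\SSS_v)$, and likewise those with $w \in A$. Altogether
\[ \Sigma(\SSS_v) \le \frac{1}{3} + \frac{5}{16} + \frac{5}{16} = \frac{23}{24} < \frac{29}{30}. \qedhere \]
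\end{proof}

\end{document}
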